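\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,enumitem,geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\Ac}{\mathcal A}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Dc}{\mathcal D}
\newcommand{\Sc}{\mathcal S}
\newcommand{\Tc}{\mathcal T}
\newcommand{\bc}{\mathbf c}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ima}{Im}

\title[Scattering threshold for biharmonic NLS]{Travelling waves and the scattering threshold for focusing biharmonic nonlinear Schr\"odinger equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the focusing equation
\[
i\partial_tu-\Delta^2u+\mu\Delta u+|u|^\alpha u=0,\qquad u|_{t=0}=u_0\in H^2(\R^d),
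\]
with $d\ge1$, $\mu\ge0$, and no symmetry assumption. Since there is no Galilean invariance, its travelling waves are not boosts of standing waves, and the scattering threshold depends on the momentum in a nontrivial way. We identify this threshold as the least energy for which the conservation laws leave room for a travelling wave. Below it, a solution scatters if and only if an explicit virial functional is positive. The result holds for energy-subcritical $\alpha$ with $d\alpha\ge10$ or $(d-1)\alpha\ge8$. This includes every intercritical polynomial nonlinearity in every dimension. The proof uses a dilation centered at the mean frequency of the solution.
\end{abstract}

\maketitle

\section{Introduction}

Fourth-order dispersion was added to the nonlinear Schr\"odinger equation by Karpman and Shagalov \cite{Karpman,KS} to model its stabilizing effect on solitary waves. The resulting focusing equation is
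\begin{equation}\label{NLS}
i\partial_tu-\Delta^2u+\mu\Delta u=-|u|^\alpha u,\qquad u|_{t=0}=u_0\in H^2(\R^d),
\end{equation}
where $\mu\ge0$ and $\alpha>0$. It is called intercritical when $d\alpha>8$ and $(d-4)\alpha<8$.

The dispersive estimates for \eqref{NLS} are due to Ben-Artzi, Koch, and Saut \cite{BKS}, and the local theory can be found in \cite{Pausader}. Pausader and Xia \cite{PX} proved scattering for the defocusing equation in low dimensions. In the focusing case, blow-up was studied in \cite{FIP,BL}, and standing waves of prescribed mass in \cite{BCGJ}. Guo \cite{Guo} and Dinh \cite{Dinh} proved that radial solutions scatter below the ground state. Komada \cite{Komada} extended this to group-invariant data, and treated general data below a smaller threshold. Most recently, Inui, Komada, and Nishimura \cite{IKN} reached the ground state without symmetry when $(d-1)\alpha\ge8$.

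To describe what these results leave open, we set
\[
h(\xi):=|\xi|^4+\mu|\xi|^2,\qquad d\nu_u:=|\hat u(\xi)|^2d\xi,\qquad N(u):=\|u\|_{L^{\alpha+2}}^{\alpha+2},
\]
with the unitary Fourier transform. The flow conserves the mass, the momentum, and the energy:
\[
M(u)=\int d\nu_u,\qquad P(u)=\int\xi\,d\nu_u,\qquad E(u)=\frac12\int h\,d\nu_u-\frac{N(u)}{\alpha+2}.
\]
With $D:=-i\nabla$ and $U(t):=e^{-ith(D)}$, a solution \emph{scatters} as $t\to\pm\infty$ if $U(-t)u(t)$ has a limit in $H^2$. The basic non-scattering solutions are the travelling waves $e^{i\omega t}Q(x-vt)$, where
\begin{equation}\label{TW}
h(D)Q-v\cdot DQ+\omega Q=|Q|^\alpha Q .
\end{equation}
Let $\Tc$ be the set of $Q\in H^2\setminus\{0\}$ that solve \eqref{TW} for some $(\omega,v)\in\R\times\R^d$.

For the second-order equation, a Galilean boost removes the momentum. The ground state theorem therefore gives the correct threshold for every value of $P$, see \cite{DHR}. No such reduction exists for \eqref{NLS}. The ground state threshold sees only $M$ and $E$, and it is natural to ask whether scattering persists up to the travelling waves. The purpose of this paper is to show that it does, under the assumption
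\begin{equation}\label{range}
(d-4)\alpha<8\qquad\text{and}\qquad\big(\,d\alpha\ge10\ \text{ or }\ (d-1)\alpha\ge8\,\big).
\end{equation}
From now on $d\ge1$, $\mu\ge0$, and \eqref{range} holds.

By Jensen's inequality, a linear wave of mass $m$ and momentum $P$ has energy at least
\[
\psi(m,P):=\frac m2\,h\Big(\frac Pm\Big),\qquad m>0 .
\]
We put $\psi(0,0)=0$ and $\psi(0,P)=+\infty$ for $P\ne0$. For $M>0$ and $P\in\R^d$ we define
\begin{equation}\label{def-e}
e(M,P):=\inf\big\{E(Q)+\psi\big(M-M(Q),P-P(Q)\big):\ Q\in\Tc,\ M(Q)\le M\big\}.
\end{equation}
Thus $E<e(M,P)$ says that the mass, momentum, and energy cannot be shared between a travelling wave and radiation.

\begin{theorem}[\bf The threshold]\label{theo-thre} ~\\
For every $M>0$ and $P\in\R^d$, we have $\psi(M,P)<e(M,P)<\infty$, and the infimum in \eqref{def-e} is attained. Every minimizer $Q$ satisfies $E(Q)=e(M(Q),P(Q))$. If $d=1$, then also $M(Q)=M$ and $P(Q)=P$.
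\end{theorem}

We next introduce the virial functional. We distinguish two cases.
\begin{itemize}[leftmargin=16mm]
\item[Case I:] $d\alpha\ge10$. We take $\Pi$ to be the identity of $\R^d$.
\item[Case II:] $d\alpha<10$. Then $(d-1)\alpha\ge8$, which forces $d\ge6$. We take $\Pi$ to be any orthogonal projection of rank $d-1$ with $\Pi P(u)=0$.
\end{itemize}
Such a $\Pi$ is said to be \emph{adapted} to $u$. Let $n$ be its rank and $s:=n\alpha/2$. Then $s\ge5$ in Case I and $s\ge4$ in Case II. For $u\neq0$, with mean frequency $p:=P(u)/M(u)$, we set
\begin{align}
T_\lambda u(x)&:=\lambda^{n/2}e^{-i(\lambda-1)p\cdot\Pi x}\,u\big(x+(\lambda-1)\Pi x\big),\qquad\lambda>0,\label{def-T}\\
G(u)&:=\frac12\int\nabla h(\xi)\cdot\Pi(\xi-p)\,d\nu_u-\frac{s}{\alpha+2}N(u).\label{def-G}
\end{align}

\begin{theorem}[\bf Energy scattering]\label{theo-scat} ~\\
Let $u_0\in H^2\setminus\{0\}$ satisfy $E(u_0)<e(M(u_0),P(u_0))$, and let $u$ be the maximal solution to \eqref{NLS}. Then $G(u_0)\ne0$, and its sign does not depend on the adapted projection.
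\begin{itemize}[leftmargin=8mm]
\item[(1)] If $G(u_0)>0$, then $u$ is global and scatters in both time directions.
\item[(2)] If $G(u_0)<0$, then $\inf_tN(u(t))>0$, and $u$ scatters in neither direction.
\end{itemize}
\end{theorem}

\begin{corollary}[\bf Sharpness]\label{coro} ~\\
Let $Q\in\Tc$ satisfy $E(Q)=e(M(Q),P(Q))$. The solution with data $T_\lambda Q$ scatters in both directions if $\lambda<1$, and in neither if $\lambda\ge1$. In particular, $Q$ is orbitally unstable.
\end{corollary}

\begin{remark} ~
\begin{itemize}[leftmargin=8mm]
\item[(1)] If $\alpha$ is an even integer, then $d\alpha>8$ implies $d\alpha\ge10$. So \eqref{range} contains all intercritical polynomial nonlinearities.
\item[(2)] The region in Theorem \ref{theo-scat}(1) contains the potential well below the ground state of \eqref{TW} for every frequency and velocity with $h(\xi)-v\cdot\xi+\omega>0$. This is proved in Appendix \ref{app}. The case $v=0$ is the region studied in \cite{Guo,Dinh,Komada,IKN}. Unlike that region, ours contains data of any given mass and arbitrarily large energy.
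\item[(3)] For $d\le4$, the range \eqref{range} is larger than the range $(d-1)\alpha\ge8$ of \cite{IKN}. In particular, it includes $d=1$.
\item[(4)] We do not treat the intercritical powers with $d\alpha<10$ and $(d-1)\alpha<8$. For these, our proof of Lemma \ref{lem-fiber} fails. We also do not prove blow-up in Theorem \ref{theo-scat}(2).
\end{itemize}
\end{remark}

Let us outline the proofs. We follow the compactness and rigidity scheme of Kenig and Merle \cite{KM}. A solution that is compact up to translations may drift, and the virial identity has to be insensitive to this drift. Two such identities are known. One subtracts the mean momentum, as in the interaction virial identities of \cite{PX,Komada}. The other uses only directions orthogonal to the momentum, an idea of Pausader \cite{Pausader-beam}. They produce the functional $G$ in Cases I and II respectively.

The main task is to find the sign of $G$. We use that $G$ is the derivative of the energy along the dilation $T_\lambda$, which preserves both mass and momentum. In Case I, the energy along $T_\lambda$ contains a cubic term of indefinite sign. Nevertheless, it has a single critical point when $d\alpha\ge10$. Hence $G=0$ is a natural constraint, in the sense used by Jeanjean \cite{Jeanjean} and by Bartsch and Soave \cite{BS} for prescribed mass. This shows that $G$ cannot vanish below $e(M,P)$.

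A second difficulty is that $G$ does not split when a function separates into pieces with different mean frequencies. The sign of $G$ therefore does not pass to profiles in the usual way. We recover it by deforming one piece at a time inside the region $E<e(M,P)$.

Section \ref{S2} collects the estimates for the Cauchy problem. Section \ref{S3} proves the virial identity. Section \ref{S4} contains the variational analysis and the proof of Theorem \ref{theo-thre}. Theorem \ref{theo-scat} and Corollary \ref{coro} are proved in Section \ref{S5}. Appendix \ref{app} compares our threshold with the ground state actions.

\section{Preliminaries}\label{S2}

We write $f(u)=|u|^\alpha u$ and $\bc(u):=(M(u),P(u),E(u))$. We fix the exponents
\[
r=\alpha+2,\qquad q=\frac{8(\alpha+2)}{d\alpha},\qquad k=\frac{4\alpha(\alpha+2)}{8-(d-4)\alpha}.
\]
They satisfy $2<q<k<\infty$ and $\frac2q+\frac\alpha k=1$. The embedding $H^2\subset L^r$ is locally compact. For an interval $I$, let
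\[
X(I):=L^k(I,L^r),\qquad Y(I):=L^{k/(\alpha+1)}(I,L^{r'}).
\]

We use two known results. First, for $u_0\in H^2$ there is a unique maximal solution $u\in C(I,H^2)$ to \eqref{NLS}. It conserves mass and energy, and it is global if it stays bounded in $H^2$, see \cite[Section 4]{Pausader}. It satisfies
\[
u=U(t)u_0+\Dc f(u),\qquad \Dc F(t):=i\int_0^tU(t-\tau)F(\tau)\,d\tau .
\]
Second, $\|U(t)\|_{L^1\to L^\infty}\lesssim|t|^{-d/4}$ for $\mu\ge0$, see \cite{BKS}.

By interpolation, $\|U(t)\|_{L^{r'}\to L^r}\lesssim|t|^{-2/q}$. By density, $U(t)\phi\to0$ in $L^r$ as $|t|\to\infty$ for every $\phi\in H^2$. The Strichartz estimates \cite{KT} and the Hardy--Littlewood--Sobolev inequality give
\begin{equation}\label{stri}
\|U(t)\phi\|_{L^qL^r}\lesssim\|\phi\|_{L^2},\quad\|\Dc F\|_{L^qL^r\cap L^\infty L^2}\lesssim\|F\|_{L^{q'}L^{r'}},\quad\|\Dc F\|_X\lesssim\|F\|_Y .
\end{equation}
H\"older's inequality in time then yields
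\begin{equation}\label{lin}
\|U(t)\phi\|_{X(\R)}\lesssim\|\phi\|_{L^2}^{q/k}\,\|U(t)\phi\|_{L^\infty L^r}^{1-q/k}\lesssim\|\phi\|_{L^2}^{q/k}\|\phi\|_{H^2}^{1-q/k}.
\end{equation}

\begin{lemma}[\bf Stability]\label{lem-stab} ~\\
For each $L>0$ there are $\eps_0,C>0$ with the following properties. Let $I$ be an interval having $0$ as an endpoint, and let $u\in C(I,H^2)$ solve \eqref{NLS}.
\begin{itemize}[leftmargin=8mm]
\item[(1)] If $\|w\|_{X(I)}\le L$ and $\eps:=\|w-U(t)u(0)-\Dc f(w)\|_{X(I)}\le\eps_0$, then $\|u-w\|_{X(I)}\le C\eps$.
\item[(2)] If $w\in C(I,H^2)$ is another solution and $\|u\|_{X(I)},\|w\|_{X(I)}\le L$, then
\[
\|u-w\|_{L^q(I,L^r)\cap L^\infty(I,L^2)}\le C\|u(0)-w(0)\|_{L^2}.
\]
\end{itemize}
\end{lemma}

\begin{proof}
We may assume that $I$ is compact. Split $I$ into $O_{L,\eta}(1)$ consecutive intervals $I_j$, starting from $0$, with $\|w\|_{X(I_j)}\le\eta$. By \eqref{stri}, the numbers $y_j=\|u-w\|_{X(I_j)}$ satisfy
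\[
y_j\le\eps+C\sum_{i\le j}(\eta^\alpha+y_i^\alpha)\,y_i .
\]
The same holds when $I_j$ is replaced by an initial subinterval. For small $\eta$, induction on $j$ and a continuity argument give (1). For (2), we choose the intervals so that $u$ is small in $X(I_j)$ as well, and use
\[
\|f(u)-f(w)\|_{L^{q'}L^{r'}}\lesssim\big(\|u\|_X^\alpha+\|w\|_X^\alpha\big)\|u-w\|_{L^qL^r}.\qedhere
\]
\end{proof}

Applying (2) to spatial translates of $u$ shows that every solution belongs to $L^q_{\rm loc}(I,W^{1,r})$.

We also need the bubble decomposition of G\'erard \cite{Gerard} and Hmidi--Keraani \cite{HK}. The $H^2$ version is in \cite{ZZY}. The splitting of $\bc$ stated below follows from weak convergence and the Brezis--Lieb lemma \cite{BrLi}.

\begin{lemma}[\bf Bubble decomposition]\label{lem-bub} ~\\
Let $(u_n)$ be bounded in $H^2$. Along a subsequence there are $x_n^j\in\R^d$ and $\phi^j\in H^2$, $j\ge1$, such that $u_n(\cdot+x_n^j)\rightharpoonup\phi^j$ whenever $\phi^j\ne0$. The remainders $r_n^J:=u_n-\sum_{j\le J}\phi^j(\cdot-x_n^j)$ satisfy
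\[
\bc(u_n)=\sum_{j\le J}\bc(\phi^j)+\bc(r_n^J)+o(1),\qquad\lim_{J\to\infty}\limsup_{n\to\infty}N(r_n^J)=0 .
\]
If $\inf_nN(u_n)>0$, we may assume that $\phi^1\ne0$.
\end{lemma}

\section{Virial identity}\label{S3}

Let $b:\R^d\to\R^d$ be smooth and bounded together with its derivatives, and let $\xi_0\in\R^d$. Put $B:=\frac12\big(b\cdot(D-\xi_0)+(D-\xi_0)\cdot b\big)$. Every solution satisfies
\begin{equation}\label{vir}
\frac d{dt}\int b\cdot\big(\ima(\bar u\nabla u)-\xi_0|u|^2\big)dx=\langle i[h(D),B]u,u\rangle-\frac\alpha{\alpha+2}\int(\operatorname{div}b)\,|u|^{\alpha+2}dx .
\end{equation}
After integration by parts, the commutator term is a finite sum of terms $\int c\,\partial^\beta u\,\partial^\gamma\bar u\,dx$ with $|\beta|,|\gamma|\le2$. Each $c$ is a linear combination of derivatives of $b$ of order at least one.

To justify \eqref{vir}, we mollify the equation in $x$ and pass to the limit in the time-integrated identity. The commutator term is continuous on $H^2$. The nonlinear term converges because $f(u)\in L^\infty_{\rm loc}L^{r'}$ and $u\in L^q_{\rm loc}W^{1,r}$. Taking $b$ constant gives the conservation of momentum.

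\begin{proposition}[\bf Virial identity for compact solutions]\label{prop-vir} ~\\
Let $u\ne0$ be a global solution such that $\{u(t,\cdot+x(t)):t\in\R\}$ is precompact in $H^2$ for some function $x(t)$. Then, for every adapted $\Pi$,
\[
\lim_{T\to\infty}\frac1T\int_0^TG(u(t))\,dt=0 .
\]
In particular, $G(Q)=0$ for all $Q\in\Tc$.
\end{proposition}

\begin{proof}
The solution is bounded in $H^2$ and Lipschitz in $H^{-2}$, so it is uniformly continuous in $L^2$. By compactness, a ball of fixed radius around $x(t)$ carries three quarters of the mass. Hence there is $\tau>0$ such that the balls at times $t$ and $t'$ intersect whenever $|t-t'|\le\tau$. Replacing $x(t)$ by the piecewise linear interpolation of its values on $\tau\mathbb Z$, we may assume that $x(t)$ is Lipschitz.

Let $\chi\in C_0^\infty(\R^d)$ equal $1$ on the unit ball. For $R\ge1$, set
\[
b_R(x):=\chi(x/R)\,\Pi x,\qquad \jmath:=\ima(\bar u\nabla u)-p|u|^2,\qquad W(t):=\int b_R(x-x(t))\cdot\jmath(t,x)\,dx .
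\]
Then $|W|\lesssim R$. The derivatives of $b_R(x)-\Pi x$ are bounded uniformly in $R$ and vanish on $|x|\le R$.

For $b=\Pi x$ and $\xi_0=p$, the right-hand side of \eqref{vir} equals $2G(u)$, because $i[h(D),x]=\nabla h(D)$. The motion of the center adds the term $-\int(x'(t)\cdot\nabla)b_R\cdot\jmath\,dx$ to $W'$. Since $\int\jmath\,dx=0$, we may replace $b_R$ by $b_R-\Pi x$ in this term. Therefore, for almost every $t$,
\[
|W'(t)-2G(u(t))|\lesssim\int_{|x-x(t)|\ge R}\Big(\sum_{|\beta|\le2}|\partial^\beta u|^2+|u|^{\alpha+2}\Big)dx .
\]
The right-hand side tends to $0$ as $R\to\infty$, uniformly in $t$. We average over $[0,T]$, let $T\to\infty$, and then let $R\to\infty$. The last assertion follows because $G$ is constant along a travelling wave.
\end{proof}

Similarly, for $u=e^{i\omega t}Q(x-vt)$ we may differentiate the constant $\int\chi(\frac{x-vt}R)(x-vt)|u|^2dx$ in time. Letting $R\to\infty$ gives
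\begin{equation}\label{speed}
\int(\nabla h(\xi)-v)\,d\nu_Q=0 .
\end{equation}

\section{Variational analysis}\label{S4}

\subsection{The energy along the dilation}
Fix $u\ne0$ and an adapted $\Pi$. The measure $\nu_{T_\lambda u}$ is the image of $\nu_u$ under $\xi\mapsto\xi+(\lambda-1)\Pi(\xi-p)$. Hence $T_\lambda$ preserves $M$ and $P$, and $T_\lambda T_\kappa=T_{\lambda\kappa}$. Moreover,
\begin{equation}\label{fiber}
g_u(\lambda):=E(T_\lambda u)=\frac12\big(a_0+a_2\lambda^2+a_3\lambda^3+a_4\lambda^4\big)-\frac{\lambda^sN(u)}{\alpha+2},\qquad G(T_\lambda u)=\lambda g_u'(\lambda).
\end{equation}

In Case I, with $\eta=\xi-p$, we have $a_0=M(u)h(p)$ and
\[
a_2=\int\big(2|p|^2|\eta|^2+4(p\cdot\eta)^2+\mu|\eta|^2\big)d\nu_u,\quad a_3=4\int|\eta|^2\,p\cdot\eta\,d\nu_u,\quad a_4=\int|\eta|^4d\nu_u .
\]
There is no linear term because $\int\eta\,d\nu_u=0$. Since $a_2\ge6\int(p\cdot\eta)^2d\nu_u$, the Cauchy--Schwarz inequality gives
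\begin{equation}\label{CS}
a_3^2\le\tfrac83\,a_2a_4 .
\end{equation}

In Case II, with $\zeta=\Pi\xi$ and $\xi'=\xi-\zeta$, we have
\[
a_0=\int h(\xi')\,d\nu_u,\quad a_2=\int(2|\xi'|^2+\mu)|\zeta|^2d\nu_u>0,\quad a_3=0,\quad a_4=\int|\zeta|^4d\nu_u .
\]

In both cases,
\[
a_4>0,\qquad a_0\ge2\psi(M(u),P(u)),\qquad\|\Delta u\|_{L^2}^2\lesssim a_0+a_4 .
\]
With $\theta:=1-\frac{(d-4)\alpha}8>0$, we also have
\begin{equation}\label{GN}
N(u)\lesssim M(u)^\theta a_4^{d\alpha/8}\ \ \text{(Case I)},\qquad N(u)\lesssim M(u)^\theta a_2^{\alpha/4}a_4^{(d-2)\alpha/8}\ \ \text{(Case II)}.
\end{equation}
The first bound is the Gagliardo--Nirenberg inequality for $e^{-ip\cdot x}u$. For the second, set
\[
w(\xi):=\frac1{M(u)}+\frac{|\zeta|^2|\xi'|^2}{a_2}+\frac{|\zeta|^4}{a_4},\qquad\varrho:=\frac{\alpha+2}\alpha .
\]
Since $\int w\,d\nu_u\le3$, the Hausdorff--Young and H\"older inequalities give $N(u)\lesssim(\int w^{-\varrho}d\xi)^{\alpha/2}$. Integrating first in $\xi'$, we find
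\[
\int w^{-\varrho}d\xi=c\,M(u)^\varrho\Big(\frac{a_2}{M(u)}\Big)^{1/2}\Big(\frac{a_4}{M(u)}\Big)^{(d-2)/4}.
\]
The constant $c$ is finite because $d\ge3$ and $4\varrho>d$.

\begin{lemma}[\bf Fiber maps]\label{lem-fiber} ~
\begin{itemize}[leftmargin=8mm]
\item[(1)] The function $\lambda\mapsto\lambda^{-s}G(T_\lambda u)$ is strictly decreasing, and it is positive for small $\lambda$. Hence $g_u$ has at most one critical point, which is its strict maximum. If $G(u)\le0$, then $g_u$ decreases to $-\infty$ on $[1,\infty)$.
\item[(2)] If $G(u)\ge0$, then $E(u)>\psi(M(u),P(u))$, and $\|u\|_{H^2}$ is bounded in terms of upper bounds for $M(u)$ and $E(u)$.
\item[(3)] If $G(u)\le0$, then $N(u)\ge c>0$, where $c$ depends only on an upper bound for $M(u)$.
\end{itemize}
\end{lemma}

\begin{proof}
We have $2\lambda^{-s}G(T_\lambda u)=\Phi(\lambda)-\frac{2s}{\alpha+2}N(u)$, where
\begin{equation}\label{Phi}
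\Phi(\lambda):=\lambda^{-s}\big(2a_2\lambda^2+3a_3\lambda^3+4a_4\lambda^4\big).
\end{equation}
By \eqref{CS},
\begin{equation}\label{low}
2a_2\lambda^2+3a_3\lambda^3+4a_4\lambda^4\ge\big(1-\tfrac{\sqrt3}2\big)\big(2a_2\lambda^2+4a_4\lambda^4\big).
\end{equation}
So $\Phi(\lambda)\to\infty$ as $\lambda\to0$. Next,
\[
-\lambda^{s-1}\Phi'(\lambda)=2(s-2)a_2+3(s-3)a_3\lambda+4(s-4)a_4\lambda^2 .
\]
In Case II this polynomial is positive. In Case I it is not identically zero, and by \eqref{CS} its discriminant is at most
\[
\big(24(s-3)^2-32(s-2)(s-4)\big)a_2a_4=8\big(4-(s-3)^2\big)a_2a_4\le0,
\]
because $s\ge5$. Thus $\Phi$ is strictly decreasing. If $G(u)\le0$, it follows that $\lambda g_u'(\lambda)\le-c\lambda^s$ for $\lambda\ge2$. This proves (1).

If $G(u)\ge0$, then
\[
2sE(u)\ge2sE(u)-2G(u)=sa_0+(s-2)a_2+(s-3)a_3+(s-4)a_4 .
\]
In Case I, we have $(s-2)a_2+(s-4)a_4\ge\sqrt3\,(s-3)\sqrt{a_2a_4}$, and $\sqrt3>\sqrt{8/3}$. Hence, in both cases,
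\[
2E(u)\ge a_0+c\big(a_2+(s-4)a_4\big).
\]
This proves (2), except for the bound on $a_4$ when $s=4$. In that case $a_2$ is bounded and $(d-2)\alpha/8<1$. The bound then follows from $a_4\le2E(u)+\frac2{\alpha+2}N(u)$ and \eqref{GN}.

If $G(u)\le0$, then \eqref{low} and \eqref{GN} give
\[
a_2+a_4\lesssim N(u)\lesssim M(u)^\theta(a_2+a_4)^{d\alpha/8}.
\]
Since $d\alpha>8$, (3) follows.
\end{proof}

Set $J(u):=\sup_{\lambda>0}g_u(\lambda)\in[0,\infty]$. Suppose that $G(z)=0$. Let $z(\tau)$ be a $C^1$ curve in $H^2$ with $z(0)=z$, along which the same $\Pi$ is adapted. Then
\begin{equation}\label{dJ}
J(z(\tau))=E(z)+\tau E'(z)z'(0)+o(\tau).
\end{equation}
The lower bound follows from $J\ge E$. For the upper bound, Lemma \ref{lem-fiber}(1) shows that $g_{z(\tau)}$ attains its maximum at a point $\lambda_\tau\to1$. The coefficients in \eqref{fiber} are $C^1$ in $\tau$, so
\[
J(z(\tau))-E(z)\le g_{z(\tau)}(\lambda_\tau)-g_z(\lambda_\tau)=\tau E'(z)z'(0)+o(\tau).
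\]

\subsection{The threshold}
The function $\psi$ is convex, lower semicontinuous, and positively homogeneous of degree one. Hence
\[
\Cc:=\{(m,P,E):m\ge0,\ E\ge\psi(m,P)\}
\]
is a closed convex cone. By Jensen's inequality,
\begin{equation}\label{jensen}
\bc(u)+\big(0,0,\tfrac{N(u)}{\alpha+2}\big)\in\Cc\qquad\text{for all }u\in H^2 .
\end{equation}
By Proposition \ref{prop-vir} and Lemma \ref{lem-fiber}(2), $\bc(Q)\in\Cc$ for all $Q\in\Tc$. We set
\[
\Gamma:=\bc(\Tc)+\Cc,\qquad\text{so that}\qquad e(M,P)=\inf\{E:(M,P,E)\in\Gamma\}.
\]

For $u\ne0$, let $Z_u$ be the intersection of the kernels of the $d+1$ real linear forms $M'(u),P_1'(u),\dots,P_d'(u)$ on $H^2$. These forms are linearly independent, since $\nu_u$ is not carried by a hyperplane. By the Lagrange multiplier rule, $u\in\Tc$ if and only if $E'(u)$ vanishes on $Z_u$.

\begin{lemma}[\bf Palais--Smale sequences]\label{lem-PS} ~\\
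Let $(u_n)$ be bounded in $H^2$, with $\inf_nN(u_n)>0$ and $\bc(u_n)\to\bc$. If the norm of $E'(u_n)$ on $Z_{u_n}$ tends to $0$, then $\bc\in\Gamma$.
\end{lemma}

\begin{proof}
Let $\phi\ne0$ be a weak limit of translates of $u_n$. We claim that $\phi\in\Tc$. Translating, we may assume that $u_n\rightharpoonup\phi$. Choose $\eta_0,\dots,\eta_d\in H^2$ dual to the forms $M'(\phi),P_j'(\phi)$. Given $\eta\in Z_\phi$, there are $t_{n,j}\to0$ such that $\eta+\sum_jt_{n,j}\eta_j\in Z_{u_n}$. Since $f(u_n)\rightharpoonup f(\phi)$ in $L^{r'}$, we obtain $E'(\phi)\eta=0$. This proves the claim.

Now apply Lemma \ref{lem-bub}. We have $\phi^1\in\Tc$, and $\bc(\phi^j)\in\Cc$ for all $j$. By \eqref{jensen}, the distance from $\bc-\bc(\phi^1)$ to $\Cc$ is at most $\limsup_nN(r_n^J)$, for every $J$. Hence $\bc-\bc(\phi^1)\in\Cc$.
\end{proof}

\begin{proposition}[\bf Natural constraint]\label{prop-nat} ~\\
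The set $\Gamma$ is closed, and $e(M,P)<\infty$ for all $M>0$ and $P\in\R^d$. If $u\ne0$ and $G(u)=0$ for some adapted $\Pi$, then $\bc(u)\in\Gamma$.
\end{proposition}

\begin{proof}
{\bf Step 1.} Let $\bc(Q_n)+\bc_n\to\bc$ with $Q_n\in\Tc$ and $\bc_n\in\Cc$. Elements of $\Cc$ have nonnegative mass and energy, so $M(Q_n)$ and $E(Q_n)$ are bounded. By Lemma \ref{lem-fiber}, $(Q_n)$ is bounded in $H^2$ and $\inf N(Q_n)>0$. By Lemma \ref{lem-PS}, along a subsequence $\bc(Q_n)$ converges to a point of $\Gamma$. Since $\Cc$ is closed and $\Gamma+\Cc\subset\Gamma$, we get $\bc\in\Gamma$. Thus $\Gamma$ is closed.

{\bf Step 2.} Fix $M$, $P$, and an adapted $\Pi$. Let
\[
\Sc:=\{u\in H^2:M(u)=M,\ P(u)=P\},\qquad\gamma:=\inf_\Sc J .
\]
If $s>4$, then $J$ is finite on $\Sc$. If $s=4$, then $J(u)<\infty$ exactly when $a_4/2<N(u)/(\alpha+2)$. This condition can be achieved by applying the dilation \eqref{def-T} with $\mathrm{Id}-\Pi$ in place of $\Pi$. Indeed, that dilation preserves $\Sc$ and $a_4$, and it multiplies $N$ by $\lambda^{\alpha/2}$. So $\gamma<\infty$ in all cases, and the supremum defining $J(u)$ is attained whenever it is finite.

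When $G(u)=0$ we have $E(u)=J(u)\ge\gamma$. It therefore remains to prove that $(M,P,\gamma)\in\Gamma$.

{\bf Step 3.} Since $J$ is invariant under $T_\lambda$, there is a minimizing sequence $u_n\in\Sc$ with $G(u_n)=0$. By Lemma \ref{lem-fiber}, it is bounded in $H^2$ and $\inf N(u_n)>0$. The set $\Sc$ is closed, and $J$ is lower semicontinuous on it. Ekeland's principle \cite{Ekeland} gives $w_n\in\Sc$ and $\eps_n\to0$ such that
\begin{equation}\label{eke}
\|w_n-u_n\|_{H^2}\to0,\qquad J(w_n)\to\gamma,\qquad J(w)\ge J(w_n)-\eps_n\|w-w_n\|_{H^2}\quad\text{for all }w\in\Sc .
\end{equation}

Along a subsequence, the numbers $a_2,a_3,a_4,N$ attached to $u_n$ and to $w_n$ converge to the same limits. The limit of $N$ is positive. By \eqref{GN}, so is the limit of $a_4$, and in Case II so is the limit of $a_2$. The limits satisfy \eqref{CS}. As in the proof of Lemma \ref{lem-fiber}, the limiting function \eqref{Phi} is strictly decreasing. Hence there are $\lambda_n\to1$ such that $z_n:=T_{\lambda_n}w_n$ satisfies $G(z_n)=0$. The sequence $(z_n)$ is bounded in $H^2$, with $\inf N(z_n)>0$ and $E(z_n)=J(w_n)\to\gamma$.

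As $p$ and $\Pi$ are fixed on $\Sc$, the maps $T_{\lambda_n}^{-1}$ are restrictions of uniformly bounded linear operators on $H^2$. So \eqref{eke} gives
\[
J(z)\ge J(z_n)-C\eps_n\|z-z_n\|_{H^2}\qquad\text{for all }z\in\Sc .
\]
By the implicit function theorem, every $\eta\in Z_{z_n}$ is the velocity at $z_n$ of a $C^1$ curve in $\Sc$. Then \eqref{dJ} yields $|E'(z_n)\eta|\le C\eps_n\|\eta\|_{H^2}$. Lemma \ref{lem-PS} now gives $(M,P,\gamma)\in\Gamma$.
\end{proof}

In particular, for $u\neq0$ the inequality $E(u)<e(M(u),P(u))$ is equivalent to $\bc(u)\notin\Gamma$.

\begin{proof}[Proof of Theorem \ref{theo-thre}]
By Proposition \ref{prop-nat}, the infimum is finite and attained. Let $Q$ be a minimizer. The function $\psi$ is subadditive and $E(Q)>\psi(M(Q),P(Q))$, so $e(M,P)>\psi(M,P)$. Subadditivity also gives
\begin{equation}\label{sub}
e(M,P)\le e(M',P')+\psi(M-M',P-P')\qquad\text{for }0<M'\le M .
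\end{equation}
Taking $(M',P')=(M(Q),P(Q))$ shows that $E(Q)\le e(M(Q),P(Q))$. The reverse inequality holds by definition.

Now let $d=1$, so that we are in Case I. Suppose that $M(Q)<M$. For $u$ near $Q$, Proposition \ref{prop-nat} gives $J(u)\ge e(M(u),P(u))$. By \eqref{sub}, $Q$ is then a local minimizer of
\[
u\mapsto J(u)+\psi\big(M-M(u),P-P(u)\big).
\]
Put $\xi_0:=\frac{P-P(Q)}{M-M(Q)}$ and $v:=h'(\xi_0)$. By \eqref{dJ}, the first variation gives
\[
\tilde h(D)Q=f(Q),\qquad\tilde h(\xi):=h(\xi)-h(\xi_0)-v(\xi-\xi_0).
\]
By convexity, $\tilde h(\xi)\le(h'(\xi)-v)(\xi-\xi_0)$. Using \eqref{speed}, the identity $\int(\xi-p)\,d\nu_Q=0$, and $G(Q)=0$, we obtain
\[
N(Q)=\int\tilde h\,d\nu_Q\le\int(h'(\xi)-v)(\xi-\xi_0)\,d\nu_Q=\int h'(\xi)(\xi-p)\,d\nu_Q=\frac\alpha{\alpha+2}N(Q).
\]
This is impossible, so $M(Q)=M$. Since the value of $\psi$ in \eqref{def-e} is finite, $P(Q)=P$.
\end{proof}

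\section{Global existence and energy scattering}\label{S5}

Define
\[
\Ac^\pm:=\{u\in H^2\setminus\{0\}:\ \bc(u)\notin\Gamma,\ \pm G(u)>0\}.
\]
The set $\{u\ne0:\bc(u)\notin\Gamma\}$ is open, and $G$ does not vanish on it by Proposition \ref{prop-nat}. The functional $G$ is continuous in $(u,\Pi)$, and the adapted pairs $(u,\Pi)$ form a closed set. For fixed $u$, the adapted projections form a compact connected set. So the sign of $G$ is independent of $\Pi$ and locally constant. Thus $\Ac^+$ and $\Ac^-$ are disjoint open sets, and
\begin{equation}\label{path}
\text{a path in }\{u\ne0:\bc(u)\notin\Gamma\}\text{ that starts in }\Ac^\pm\text{ stays in }\Ac^\pm .
\end{equation}
In particular, both sets are invariant under the flow. By Lemma \ref{lem-fiber}(2), solutions in $\Ac^+$ are global and bounded in $H^2$.

\begin{lemma}[\bf Scattering condition]\label{lem-crit} ~\\
If $u(0)\in\Ac^+$ and $\|u\|_{X(\R)}<\infty$, then $u$ scatters in both directions.
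\end{lemma}

\begin{proof}
We treat positive times. Lemma \ref{lem-stab}(2) with $w=0$ gives $u\in L^qL^r$. By \eqref{stri}, $U(-t)u(t)$ converges in $L^2$ to some $u_+$. It also converges weakly in $H^2$, and therefore strongly in $H^\sigma$ for all $\sigma<2$. Hence $u_+$ has the same mass and momentum as $u$, and $N(u(t))\to0$. It follows that
\[
\frac12\int h\,d\nu_{u(t)}\to E(u),\qquad E_+:=\frac12\int h\,d\nu_{u_+}\le E(u).
\]
To get convergence in $H^2$, it is enough to prove that $E(u)\le E_+$.

Let $w_T$ be the solution with $w_T(T)=U(T)u_+$. Its energy is at most $E_+$, and $N(w_T(T))\to0$ as $T\to\infty$. By Lemma \ref{lem-fiber}(3), $w_T(T)\in\Ac^+$ for large $T$. So $w_T$ is global and bounded in $H^2$, uniformly in $T$. Moreover, $\|w_T(T)-u(T)\|_{L^2}\to0$. By \eqref{lin} and Lemma \ref{lem-stab}(1), applied backward from $T$, the norms $\|w_T\|_{X([0,T])}$ are bounded. Lemma \ref{lem-stab}(2) then gives $w_T(0)\to u(0)$ in $L^2$. The convergence also holds in $L^r$ and weakly in $H^2$. Thus $E(u)\le\liminf E(w_T)\le E_+$.
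\end{proof}

Suppose from now on that some $u_*\in\Ac^+$ generates a solution with infinite $X(\R)$ norm. Let
\[
\Sigma:=\bc(u_*)-\Cc .
\]
This set is closed and satisfies $\Sigma-\Cc\subset\Sigma$. It is disjoint from $\Gamma$, because $\Gamma+\Cc\subset\Gamma$.

We call a sequence $(\phi_n)$ in $\Ac^+$ \emph{admissible} if $\bc(\phi_n)$ converges to a point of $\Sigma$. Its \emph{level} is $\lim(M+E)(\phi_n)\geq0$. Admissible sequences are bounded in $H^2$, and the limit of $\bc(\phi_n)$ lies in $\Cc$.

The next lemma replaces the usual splitting of the virial functional.

\begin{lemma}[\bf Splitting of admissible sequences]\label{lem-split} ~\\
Let $(\phi_n)$ be admissible. Assume that $U(t_n)\phi_n\rightharpoonup\phi\ne0$, where either $t_n\equiv0$ or $|t_n|\to\infty$. Put $r_n:=\phi_n-U(-t_n)\phi$, and assume that $\bc(r_n)$ converges.
\begin{itemize}[leftmargin=8mm]
\item[(1)] If $t_n\equiv0$, then the constant sequence $(\phi)$ is admissible, and $\bc(\phi_n)=\bc(\phi)+\bc(r_n)+o(1)$.
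\item[(2)] In either case, if $\lim M(r_n)>0$, then $(r_n)$ is admissible for large $n$, and its level is strictly smaller than that of $(\phi_n)$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\bc_r:=\lim\bc(r_n)$.

{\bf Case 1: $t_n\equiv0$.} Let $(\phi^\tau)_{\tau\in[0,1]}$ be a continuous path in $H^2$ such that
\begin{equation}\label{good}
\phi^0=\phi,\qquad\bc(\phi)-\bc(\phi^\tau)\in\Cc,\qquad M(\phi^\tau)+\lim M(r_n)>0\quad\text{for all }\tau .
\end{equation}
Since $r_n\rightharpoonup0$, the Brezis--Lieb lemma gives $\bc(\phi^\tau+r_n)\to\bc(\phi^\tau)+\bc_r$. The convergence is uniform in $\tau$, by equicontinuity. The limits form a compact subset of $\Sigma$ on which the mass is positive. Since $\Gamma$ is closed and disjoint from $\Sigma$, \eqref{path} applies to the path $\tau\mapsto\phi^\tau+r_n$ for large $n$. We conclude that $(\phi^1+r_n)$ is admissible.

If $G(\phi)\le0$, then by Lemma \ref{lem-fiber}(1) the path $T_\lambda\phi$, $1\le\lambda\le\Lambda$, satisfies \eqref{good}. For large $\Lambda$ this produces an admissible sequence of negative energy, which is impossible. Hence $G(\phi)>0$, and in particular $E(\phi)>0$.

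Suppose that $\lim M(r_n)>0$. We construct a path from $\phi$ to $0$ satisfying \eqref{good}. Write $K(u):=\int h\,d\nu_u-2\psi(M(u),P(u))$. By \eqref{fiber} and \eqref{CS}, $K(T_\lambda\phi)\gtrsim\lambda^4$ in Case I and $K(T_\lambda\phi)\gtrsim\lambda^2$ in Case II. Since $N(T_\lambda\phi)=\lambda^sN(\phi)$, there is $\lambda_0<1$ such that $\tilde\phi:=T_{\lambda_0}\phi$ satisfies $N(\tilde\phi)\le K(\tilde\phi)$.

We first follow $T_\lambda\phi$ from $\lambda=1$ down to $\lambda_0$. Along this part the energy decreases, because $G(\phi)>0$. We then follow $t\tilde\phi$ from $t=1$ down to $0$. Along this part $\bc(\tilde\phi)-\bc(t\tilde\phi)\in\Cc$, because
\[
\frac{1-t^{\alpha+2}}{\alpha+2}N(\tilde\phi)\le\frac{1-t^2}2K(\tilde\phi).
\]
So \eqref{good} holds, and $(r_n)$ is admissible. Its level is smaller than that of $(\phi_n)$ by $(M+E)(\phi)>0$. We also get $\bc_r\in\Cc$.

If instead $M(r_n)\to0$, then $N(r_n)\to0$, and $\bc_r\in\Cc$ by \eqref{jensen}. In both situations $\bc(\phi)=\lim\bc(\phi_n)-\bc_r\in\Sigma$. Since $G(\phi)>0$, the sequence $(\phi)$ is admissible.

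{\bf Case 2: $|t_n|\to\infty$.} Now $U(-t_n)\phi\to0$ in $L^r$. Hence, uniformly for $\tau\in[0,1]$,
\[
\bc\big(\tau U(-t_n)\phi+r_n\big)\to\tau^2\Big(M(\phi),P(\phi),\frac12\int h\,d\nu_\phi\Big)+\bc_r .
\]
By \eqref{jensen}, these limits belong to $\Sigma$. If $\lim M(r_n)>0$, then \eqref{path} gives (2) as before.
\end{proof}

Let $\sigma_c$ be the infimum of the levels of admissible sequences whose solutions have $X(\R)$ norms tending to infinity. Infinite norms are allowed, so the constant sequence $(u_*)$ qualifies. The set $\Sigma\cap\Cc$ is compact, and a diagonal argument shows that the infimum is attained. By definition, the solutions generated by an admissible sequence of level less than $\sigma_c$ are bounded in $X(\R)$ for large $n$.

\begin{proposition}[\bf Compactness]\label{prop-comp} ~\\
Let $(\phi_n)$ be admissible of level $\sigma_c$, with solutions $u_n$. Assume that
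\begin{equation}\label{both}
\|u_n\|_{X([0,\infty))}\to\infty\qquad\text{and}\qquad\|u_n\|_{X((-\infty,0])}\to\infty .
\end{equation}
Then, up to translations, a subsequence of $(\phi_n)$ converges in $H^2$ to an element of $\Ac^+$.
\end{proposition}

\begin{proof}
By \eqref{lin} and Lemma \ref{lem-stab}(1) with $w=0$, there are $t_n$ such that $\liminf N(U(t_n)\phi_n)>0$. By Lemma \ref{lem-bub}, after translating and passing to a subsequence, $U(t_n)\phi_n\rightharpoonup\phi\ne0$. If $(t_n)$ has a bounded subsequence, we may take $t_n\equiv0$. Otherwise we may assume that $t_n\to+\infty$ or $t_n\to-\infty$.

Define $r_n$ as in Lemma \ref{lem-split}, and pass to a subsequence along which $\bc(r_n)$ converges. If $\lim M(r_n)>0$, let $w_n$ be the solution with data $r_n$. By Lemma \ref{lem-split}(2), $w_n$ is bounded in $X(\R)$ and in $L^\infty H^2$. If $M(r_n)\to0$, put $w_n=0$. In both cases, using \eqref{lin} in the second,
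\begin{equation}\label{wn}
\|w_n-U(t)r_n-\Dc f(w_n)\|_{X(\R)}\to0 .
\end{equation}

{\bf Step 1.} If $t_n\to-\infty$, then $U(t-t_n)\phi\to0$ in $X([0,\infty))$. By \eqref{wn} and Lemma \ref{lem-stab}(1) with $w=w_n$, the sequence $u_n$ is bounded in $X([0,\infty))$. This contradicts \eqref{both}. The case $t_n\to+\infty$ is excluded in the same way on $(-\infty,0]$.

{\bf Step 2.} We now have $t_n\equiv0$, and $\phi\in\Ac^+$ by Lemma \ref{lem-split}(1). If $(M+E)(r_n)\to0$, then $M(r_n)\to0$ and $E(r_n)\to0$. Then $N(r_n)\to0$, so $r_n\to0$ in $H^2$, and we are done.

Otherwise $(\phi)$ has level less than $\sigma_c$, and the solution $w$ with data $\phi$ belongs to $X(\R)$. We claim that
\begin{equation}\label{dec}
\|f(w+w_n)-f(w)-f(w_n)\|_{Y([0,\infty))}\to0 .
\end{equation}
Given \eqref{dec} and \eqref{wn}, Lemma \ref{lem-stab}(1) applied to $w+w_n$ bounds $u_n$ in $X([0,\infty))$. This again contradicts \eqref{both}.

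It remains to prove \eqref{dec}, which is trivial if $w_n=0$. Otherwise $w_n$ is bounded in $L^\infty H^2$ and uniformly Lipschitz in $H^{-2}$. Along a subsequence, $w_n(t)\rightharpoonup w_\infty(t)$ in $H^2$ for every $t$. Since $r_n\rightharpoonup0$, the limit satisfies $w_\infty=\Dc f(w_\infty)$ and is bounded in $L^r$. Applying \eqref{stri} on successive short intervals gives $w_\infty=0$. Hence $w_n(t)\to0$ in $L^r_{\rm loc}$ for every $t$.

The function in \eqref{dec} is bounded pointwise by $C(|w||w_n|^\alpha+|w|^\alpha|w_n|)$. Its $L^{r'}$ norm is therefore bounded and tends to $0$ at each time. So its $Y([0,T])$ norm tends to $0$ for every $T$. Its $Y([T,\infty))$ norm is at most
\[
C\big(\|w\|_{X([T,\infty))}+\|w\|^\alpha_{X([T,\infty))}\big),
\]
which is small for large $T$, uniformly in $n$. This proves \eqref{dec}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo-scat}]
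The statements on the sign of $G$ were proved at the beginning of this section. If $u_0\in\Ac^-$, then $u(t)\in\Ac^-$ throughout the lifespan. Lemma \ref{lem-fiber}(3) gives $\inf_tN(u(t))>0$. Since $N(u(t))\to0$ along a scattering solution, this proves (2).

If (1) fails, then by Lemma \ref{lem-crit} some $u_*\in\Ac^+$ has the property assumed above. Take an admissible sequence of level $\sigma_c$ whose solutions have $X(\R)$ norms tending to infinity. Translating each solution in time, we may assume \eqref{both}. By Proposition \ref{prop-comp}, the data converge, up to translations and a subsequence, to some $\phi_c\in\Ac^+$. We have $\bc(\phi_c)\in\Sigma$ and $(M+E)(\phi_c)=\sigma_c$.

By Lemma \ref{lem-stab}(1), the solution $u_c$ with data $\phi_c$ has infinite $X$ norm on both half-lines. Proposition \ref{prop-comp} therefore applies to $(u_c(t_n))$ for every sequence of times $t_n$. It shows that the orbit of $u_c$ is precompact modulo translations, and that its closure modulo translations lies in $\Ac^+$. Consequently there is $x(t)$ such that $\{u_c(t,\cdot+x(t))\}$ is precompact in $H^2$, and $\inf_tG(u_c(t))>0$ for a fixed adapted $\Pi$. This contradicts Proposition \ref{prop-vir}.
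\end{proof}

\begin{proof}[Proof of Corollary \ref{coro}]
We have $G(Q)=0$. For $\lambda\ne1$, Lemma \ref{lem-fiber}(1) shows that $E(T_\lambda Q)<E(Q)$ and that $G(T_\lambda Q)$ has the sign of $1-\lambda$. Since $T_\lambda$ preserves mass and momentum, Theorem \ref{theo-scat} applies. For $\lambda=1$, the solution is a travelling wave. Instability follows because $T_\lambda Q\to Q$ in $H^2$ as $\lambda\to1$, while $N$ tends to $0$ along scattering solutions.
\end{proof}

\appendix
\section{Comparison with the ground state actions}\label{app}

Let $(\omega,v)$ satisfy $h(\xi)-v\cdot\xi+\omega>0$ for all $\xi$. Define
\begin{gather*}
S(u):=E(u)+\tfrac12\big(\omega M(u)-v\cdot P(u)\big),\qquad I(u):=\int\big(h(\xi)-v\cdot\xi+\omega\big)d\nu_u-N(u),\\
m_{\omega,v}:=\inf\{S(u):u\ne0,\ I(u)=0\}.
\end{gather*}
A ground state of \eqref{TW} is a solution $Q\neq0$ with $S(Q)=m_{\omega,v}$.

\begin{proposition}[\bf Potential wells] ~\\
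If $u\ne0$, $S(u)<m_{\omega,v}$, and $I(u)\ge0$, then $u\in\Ac^+$. Every ground state satisfies $E(Q)=e(M(Q),P(Q))$, so Corollary \ref{coro} applies to it.
\end{proposition}

\begin{proof}
For any $u\neq0$, the difference $S(T_\lambda u)-g_u(\lambda)$ does not depend on $\lambda$. We have $I(T_\lambda u)>0$ for small $\lambda$, since the symbol is bounded below by a positive constant and $N(T_\lambda u)\to0$. If $G(u)\le0$, then $I(T_\lambda u)\le2S(T_\lambda u)\to-\infty$ as $\lambda\to\infty$.

Let $Q\in\Tc$, with any frequency and velocity. The curve $T_\lambda Q$ meets $\{I=0\}$, and $S$ is maximal along it at $\lambda=1$. Hence $S(Q)\ge m_{\omega,v}$. Since $2\psi(m,P)\ge v\cdot P-\omega m$, definition \eqref{def-e} gives
\[
e(M,P)\ge m_{\omega,v}-\tfrac12(\omega M-v\cdot P).
\]
This proves the assertion about ground states. It also shows that $S(u)<m_{\omega,v}$ implies $E(u)<e(M(u),P(u))$.

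Finally, suppose that $I(u)\ge0$ and $G(u)\le0$. Then $I(T_\lambda u)=0$ for some $\lambda\ge1$, and $m_{\omega,v}\le S(T_\lambda u)\le S(u)$. So $S(u)<m_{\omega,v}$ and $I(u)\ge0$ force $G(u)>0$.
\end{proof}

\end{document}
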